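\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sha}{\mathrm{Sha}}
\newcommand{\md}{\mathrm{mod}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\KK}{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finiteness over number fields]{Finiteness Theorems for Deformations of Complexes over Number Fields}
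\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the Galois group of the maximal extension of a number field unramified outside a finite set of primes containing those above $p$. We prove that the versal deformation of any bounded complex of finite dimensional $G$-modules in characteristic $p$ is represented by a bounded complex of $G$-modules that are finitely generated over the versal deformation ring. This complex can be chosen strictly perfect in equal characteristic, and in mixed characteristic once finitely many more primes are allowed to ramify.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{s:intro}

This paper concerns the size of versal deformations of complexes of Galois modules over number fields. Bleher and Chinburg suggested in \cite{BC2} that when a complex has an arithmetic origin, its versal deformation ought to have a model whose terms are finitely generated over the versal deformation ring. We prove this for the groups that occur in the deformation theory of global Galois representations. There is no hypothesis on the number field, the prime or the complex.

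Let $k$ be a field of characteristic $p>0$, and fix a complete local Noetherian coefficient ring $W$ with residue field $k$. Let $G$ be a profinite group, and let $V^\bullet$ be a bounded complex of $k[[G]]$-modules with finite dimensional cohomology. Under a finiteness condition on the cohomology of $G$, Bleher and Chinburg \cite{BC1} extended Mazur's theory \cite{Maz} to $V^\bullet$. They obtained a versal deformation ring $R(G,V^\bullet)$, which is a $W$-algebra, and a versal deformation $U(G,V^\bullet)$ in the derived category of pseudocompact $R(G,V^\bullet)[[G]]$-modules. The terms of the complex they construct are very large. Call a complex \emph{strictly perfect} if it is bounded and its terms are finitely generated and free over the coefficient ring.

\begin{question}[{\cite[Question 1.1]{BC2}}]
\label{q:main}
Does $U(G,V^\bullet)$ have a strictly perfect representative?
\end{question}

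A positive answer means that one family of matrices of fixed sizes describes all deformations of $V^\bullet$. The arithmetic case of the question is singled out in \cite{BC2} as a fundamental problem. It is answered there when $G$ is abelian and topologically finitely generated, and for tame fundamental groups of regular local rings with finite residue field of characteristic different from $p$. Both cases reduce to Noetherian completed group rings.

Let $F$ be a number field and $S$ a finite set of finite places containing those above $p$. Write $G_{F,S}$ for the Galois group of the maximal extension of $F$ unramified outside $S$ and infinity. Its completed group ring is far from Noetherian. Moreover, a complex is assembled from its cohomology by means of classes in groups such as $\HH^2(G_{F,S},M)$. These groups are the subject of Leopoldt's conjecture and of Iwasawa's conjecture on $\mu$-invariants. The following result uses neither conjecture.

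\begin{thm}
\label{thm:intro}
Let $G=G_{F,S}$, let $V^\bullet$ be arbitrary, and put $R=R(G,V^\bullet)$.
\begin{enumerate}
\item[(i)] The versal deformation $U(G,V^\bullet)$ is represented by a bounded complex of $R[[G]]$-modules that are finitely generated over $R$.
\item[(ii)] If $pW=0$, it is represented by a strictly perfect complex of $R[[G]]$-modules.
\item[(iii)] For every $W$, there is a finite set $S'\supseteq S$ such that its inflation to $G_{F,S'}$ is represented by a strictly perfect complex of $R[[G_{F,S'}]]$-modules.
\end{enumerate}
\end{thm}

Part (ii) answers Question \ref{q:main} for $G_{F,S}$ in equal characteristic. By part (iii), $U(G,V^\bullet)$ is always a bounded complex of finitely ramified Galois representations on free $R$-modules of finite rank. We do not prove that one can take $S'=S$ in mixed characteristic. In \S\ref{s:app} we show that this is equivalent to a lifting statement for single modules.

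The main point of the proof is that classes in $\HH^2(G,M)$ can be killed by embedding $M$ in a larger finitely generated module. Such effaceability is the usual criterion for comparing derived categories \cite[Prop. 3.1.16]{BBD}. For $p$-adic vector spaces, the comparison of Yoneda extensions with continuous cohomology in low degrees is discussed in \cite[App. A]{HMat}. We must treat every point of $\mathrm{Spec}\,R$. At points of characteristic $p$ we use class field towers, and at points of characteristic $0$ we use $p$-adic transcendence.

The paper is organized as follows. In \S\ref{s:prelim} we fix notation and state the results we quote. In \S\ref{s:finite} we prove Theorem \ref{thm:intro}. The proof is reduced in \S\ref{ss:outline} to four propositions. Two of them make the terms of a complex finitely generated, and the other two make the terms free. In \S\ref{s:app} we discuss framed deformations and the set $S'$.

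\section{Finite modules and Galois cohomology}
\label{s:prelim}

Throughout, $A$ is a complete local commutative Noetherian ring with maximal ideal $\mm$ and residue characteristic $p$. Let $G$ be a profinite group, and let $D^-(A[[G]])$ be the bounded above derived category of pseudocompact $A[[G]]$-modules.

\begin{dfn}
\label{def:finite}
\begin{enumerate}
\item[(a)] A pseudocompact $A[[G]]$-module is \emph{$A$-finite} if it is finitely generated over $A$. It is \emph{$A$-free} if it is also free over $A$. The $A$-finite modules form an abelian category $\md(A,G)$. An $A[G]$-module is \emph{ind-finite} if it is a union of $A$-finite modules (cf. \cite[Chap. 3]{Nek}).
\item[(b)] A \emph{pointed lattice} is a $\Zp$-free module $P$ together with a $G$-fixed vector not in $pP$. For every ind-finite $M$, this vector defines an injection $M\to M\otimes_{\Zp}P$.
\end{enumerate}
\end{dfn}

\begin{rem}
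\label{rem:finite}
\begin{enumerate}
\item[(i)] The $A$-finite modules carry the $\mm$-adic topology. They are closed under subquotients, extensions and the functors $\Ext^b_A$. The ind-finite modules form a locally Noetherian category. Hence each $A$-finite module embeds in a finite sum of indecomposable injective objects of that category \cite{Gab}.
\item[(ii)] We write $\HH^a(G,M)$ for continuous cohomology. For $A$-finite $N$ and $M$, the bar resolution $A[[G^{\bullet+1}]]\hat\otimes_AN\to N$ gives a spectral sequence
\begin{equation}
\label{eq:ss}
\HH^a(G,\Ext^b_A(N,M))\Longrightarrow\Ext^{a+b}_{A[[G]]}(N,M).
\end{equation}
We extend both sides to ind-finite $M$ by taking direct limits.
\end{enumerate}
\end{rem}

Suppose $A$ is a $W$-algebra with residue field $k$. A \emph{quasi-lift} of $V^\bullet$ over $A$ is a complex $M^\bullet\in D^-(A[[G]])$ of finite tor dimension over $A$, with an isomorphism $k\hat\otimes^{\mathbf L}_AM^\bullet\cong V^\bullet$. The complex $U(G,V^\bullet)$ is a quasi-lift, and every quasi-lift is obtained from it by base change \cite[Thm. 2.14]{BC1}. Fix $n_1\le n_2$ such that the cohomology of $V^\bullet$ lies in degrees $[n_1,n_2]$. Then the cohomology of every quasi-lift is $A$-finite and lies in the same degrees \cite[Thm. 2.6]{BC2}.

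\begin{rem}
\label{rem:galois}
Let $L$ be a finite extension of $F$ containing $\mu_{2p}$, and let $S(L)$ be its set of places above $S$. Let $\Pi$ be the maximal pro-$p$ quotient of $G_{L,S}$. We use the following facts from \cite[\S8.3, \S10.4]{NSW}. The group $\Pi$ is finitely presented and has cohomological dimension at most $2$. A $\Pi$-module has the same cohomology over $\Pi$ as over $G_{L,S}$. The number of relations of $\Pi$ is
\begin{equation}
\label{eq:h}
h=\dim\HH^2(\Pi,\Fp)=\dim\Cl_S(L)/p+|S(L)|-1 .
\end{equation}
If $\Pi$ has $d$ generators, then for every $A$-finite $\Pi$-module $M$ we have
\begin{equation}
\label{eq:coker}
\HH^2(\Pi,M)=\mathrm{Coker}(M^d\to M^h),
\end{equation}
where the map is given by a fixed matrix over $\Zp[[\Pi]]$. In particular, $\HH^2$ is right exact and commutes with change of the ring $A$.
\end{rem}

We will need three further results.

\begin{thm}[Eisenbud--Evans \cite{EE}]
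\label{thm:EE}
Let $B$ be a Noetherian local domain containing a field, with maximal ideal $\mathfrak n$. Let $Z$ be a finitely generated $B$-module and $z\in\mathfrak nZ$. Then the ideal $\{f(z)\mid f\in\Hom_B(Z,B)\}$ has height at most the rank of $Z$.
\end{thm}

\begin{thm}[Harris; see {\cite[Thm. 2.1]{BLLS}}]
\label{thm:harris}
Let $\Gamma$ be a closed subgroup of $\mathrm{GL}_m(\Zp)$, and let $\Gamma_n$ be the kernel of reduction modulo $p^n$. Let $n_0\ge2$, so that $\Omega=\Zp[[\Gamma_{n_0}]]$ is a Noetherian domain. For every finitely generated $\Omega$-module $Z$,
$$\lim_{n\to\infty}\ \mathrm{rank}_{\Zp}(Z_{\Gamma_n})/[\Gamma_{n_0}:\Gamma_n]=\mathrm{rank}_\Omega Z .$$
\end{thm}

\begin{thm}[Waldschmidt--Masser {\cite[Thm. 2.1.p]{Wal}}; see also \cite{Das}]
\label{thm:WM}
Let $\mathcal L\subset\mathbb C_p$ be the $\QQ$-span of the $p$-adic logarithms of algebraic units. Suppose an $m\times n$ matrix with entries in $\mathcal L$ has rank less than $mn/(m+n)$. Then after invertible row and column operations over $\QQ$, it contains an $m'\times n'$ block of zeros with $m'/m+n'/n>1$.
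\end{thm}

\section{Finiteness over number fields}
\label{s:finite}

In this section $G=G_{F,S}$. Theorem \ref{thm:intro} is the case $A=R(G,V^\bullet)$ of the next result.

\begin{thm}
\label{thm:main}
Let $M^\bullet$ be a quasi-lift of $V^\bullet$ over $A$. Then $M^\bullet$ is isomorphic in $D^-(A[[G]])$ to a complex of $A$-finite modules concentrated in degrees $[n_1,n_2]$. If $pA=0$, these modules can be chosen $A$-free. In general they can be chosen $A$-free after inflation to $G_{F,S'}$ for some finite $S'\supseteq S$.
\end{thm}

\subsection{Outline of the proof of Theorem \ref{thm:main}}
\label{ss:outline}

We use four propositions. The first and the last contain the arithmetic.

\begin{prop}
\label{prop:efface}
Suppose $A$ is a domain, $M$ is $A$-finite and $a\ge2$. There is a pointed lattice $P$ such that the image of $\HH^a(G,M)\to\HH^a(G,M\otimes_{\Zp}P)$ is a torsion $A$-module.
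\end{prop}

\begin{prop}
\label{prop:faithful}
For every $A$, the functor $D^b(\md(A,G))\to D^-(A[[G]])$ is fully faithful.
\end{prop}

\begin{prop}
\label{prop:cover}
Let $\mathcal M(A)$ stand either for $\md(A,G)$, or for the union of the categories $\md(A,G_{F,S'})$ over all finite $S'\supseteq S$. Let $O$ be $k$ or a Cohen ring of $k$, and put $A_e=O[[x_1,\dots,x_e]]$. If $O\ne k$, assume:
\begin{enumerate}
\item[$(*)$] For all $e$, every object of $\mathcal M(A_e)$ killed by a power of $p$ is a quotient of an object without $p$-torsion.
\end{enumerate}
Then for every quotient $A$ of any $A_e$, each object of $\mathcal M(A)$ is a quotient of an $A$-free object.
\end{prop}

\begin{prop}
\label{prop:lift}
Let $M\in\md(A,G)$ be killed by a power of $p$. Then for some finite $S'\supseteq S$, the module $M$ is a quotient of an $A$-free object of $\md(A,G_{F,S'})$.
\end{prop}

These imply Theorem \ref{thm:main} in two steps.

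\medbreak
\noindent\textit{Step $1$}: The complex $M^\bullet$ is isomorphic to a complex $N^\bullet$ of $A$-finite modules in degrees $[n_1,n_2]$.

\medbreak
\noindent\textit{Proof of Step $1$.}
By Proposition \ref{prop:faithful}, the essential image of $D^b(\md(A,G))$ is closed under cones. It contains the cohomology modules of $M^\bullet$, so it contains $M^\bullet$. Now truncate at both ends.

\medbreak
\noindent\textit{Step $2$}: The terms can be made $A$-free, after enlarging $S$ if $pA\neq0$.

\medbreak
\noindent\textit{Proof of Step $2$.}
By Cohen's structure theorem, $A$ is a quotient of some $A_e$, and we may take $O=k$ if $pA=0$. In that case we apply Proposition \ref{prop:cover} to $\md(A,G)$. Otherwise we apply it to the union over all $S'$, for which $(*)$ holds by Proposition \ref{prop:lift}.

Resolve $N^\bullet$ by $A$-free modules, starting in degree $n_2$, and truncate in degree $n_1$. This uses finitely many modules, so one set $S'$ suffices. We get a quasi-isomorphism $Q^\bullet\to N^\bullet$, where $Q^\bullet$ lies in degrees $[n_1,n_2]$, the module $Q^{n_1}$ is $A$-finite, and the other terms are $A$-free. Since $\mathrm{Tor}_1^A(k,Q^{n_1})=\HH^{n_1-1}(V^\bullet)=0$, the module $Q^{n_1}$ is $A$-free as well. \qed

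\subsection{Proof of Proposition \ref{prop:efface} in characteristic $p$}
\label{ss:charp}

We start with a reduction that is valid in either characteristic. Suppose $P$ has the required property for an open subgroup of $G$. By Shapiro's lemma, the coinduced lattice, pointed by the constant function, has it for $G$. So we may assume that $\mu_{2p}\subset F$ and that $G$ acts trivially on $M/\mm M$. Then $G$ acts on $M$ through its maximal pro-$p$ quotient $\Pi$, and only $a=2$ needs to be considered.

In characteristic $p$ we will show that restriction to an open subgroup suffices. For this we need open subgroups with few relations compared to their index. Write $d(\cdot)$ for the minimal number of generators of a pro-$p$ group.

\begin{lemma}
\label{lem:gain}
Let $\mathcal G$ be a pro-$p$ group whose abelianization is a sum of $d$ non-trivial finite cyclic groups, $m$ of which have order $q$. Then $\mathcal G$ has an open subgroup $\mathcal G'$ with
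$$d(\mathcal G')/[\mathcal G:\mathcal G']\le d-m/q .$$
\end{lemma}

\begin{proof}
Choose generators $g_1,\dots,g_d$ lifting generators of the cyclic factors, with the $m$ given factors first. For $i\le m$ there is a relator $r_i$ congruent to $g_i^q$ modulo commutators. Let $B$ be the localization of $\Fp[x_1,\dots,x_m]$ at the origin, with maximal ideal $\mathfrak n$ and fraction field $K$. In the Fox derivatives $\partial r_i/\partial g_j$, substitute $g_j\mapsto1+x_js$, where $x_j=0$ for $j>m$. This gives an $m\times d$ matrix $J$ over $B[[s]]$. The identity $r_i-1=\sum_j(\partial r_i/\partial g_j)(g_j-1)$ becomes
$$\sum_jJ_{ij}\,x_j=x_i^q\,s^{q-1}.$$
Let $Z$ be the image of the $B$-linear map $J:(B[s]/(s^q))^d\to(B[s]/(s^q))^m$. Then $\mathfrak nZ$ contains a vector having $x_1^q,\dots,x_m^q$ among its coordinates. By Theorem \ref{thm:EE}, $Z$ has rank at least $m$.

The same substitution makes $N=K[s]/(s^q)$ a module for the quotient $Q=(\mathbb Z/q)^m$ of $\mathcal G$. The values on the $g_j$ of a cocycle $\mathcal G\to N$ form a vector in the kernel of $J$. Hence $\dim_K\HH^1(\mathcal G,N)\le dq-m$. The module $N\otimes_KK[Q]\cong K[Q]^q$ has a filtration with $|Q|$ quotients isomorphic to $N$. For $\mathcal G'=\mathrm{Ker}(\mathcal G\to Q)$, Shapiro's lemma gives $q\,d(\mathcal G')\le|Q|\,(dq-m)$.
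\end{proof}

We combine this with an observation of Hajir and Maire \cite{HM}: in an unramified tower, linear growth of the $p$-rank of the class group bounds the average exponent of its cyclic factors.

\begin{lemma}
\label{lem:tower}
For every $\epsilon>0$ there is an open normal subgroup $\Pi'$ of $\Pi$ with $\dim\HH^2(\Pi',\Fp)<\epsilon\,[\Pi:\Pi']$.
\end{lemma}

\begin{proof}
Let $L_0$ be a layer of the cyclotomic $\Zp$-extension of $F$. Let $L$ range over the finite extensions of $L_0$ in its maximal unramified pro-$p$ extension. We claim that
$$\beta=\inf_L\ \frac{\dim\Cl(L)/p}{[L:\QQ]}$$
is zero. Each ideal class contains an ideal of norm at most $|\mathrm{disc}\,L|^{1/2}$. There are at most $x^2\zeta_L(2)$ ideals of norm at most $x$. The root discriminant of $L$ is constant, so $|\Cl(L)|\le p^{C[L:\QQ]}$ for a constant $C>0$.

Suppose $\beta>0$, and fix an integer $e\ge2C/\beta$. For each $L$, at least half of the cyclic factors of $\Cl(L)\otimes\Zp$ have order at most $p^e$. So some order $q\le p^e$ occurs at least $\beta[L:\QQ]/(2e)$ times. By Lemma \ref{lem:gain}, a further extension lowers the ratio by at least $\beta/(2ep^e)$. This amount does not depend on $L$, which is absurd. So $\beta=0$.

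The ratio $|S(L)|/[L:\QQ]$ is at most $|S(L_0)|/[L_0:\QQ]$, which is arbitrarily small for large $L_0$. By (\ref{eq:h}), some open subgroup $\Pi''$ satisfies the required inequality. Its normal core $\Pi'$ does too, because $\Fp[\Pi''/\Pi']$ is an iterated extension of trivial $\Pi''$-modules.
\end{proof}

Now suppose that the fraction field $K$ of $A$ has characteristic $p$. By Lemma \ref{lem:tower} and (\ref{eq:coker}), we can choose $\Pi'$ such that $H=\HH^2(\Pi',M)\otimes_AK$ has dimension less than the order of $Q=\Pi/\Pi'$. Every element of $H$ then has a non-zero annihilator in $K[Q]$. Every non-zero left ideal of $K[Q]$ contains the norm element $\sum_{g\in Q}g$. So the norm, which equals $\mathrm{res}\circ\mathrm{cor}$, kills $H$. Corestriction is surjective on $\HH^2$ by right exactness. Hence restriction kills $\HH^2(\Pi,M)\otimes_AK$, and we may take $P=\Zp[Q]$, pointed by the norm element. \qed

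\subsection{Proof of Proposition \ref{prop:efface} in characteristic $0$}
\label{ss:char0}

We will see that a class which cannot be killed forces the units in a certain tower to decompose along a partition of the $p$-adic places. The next lemma rules this out. It is a variant of Waldschmidt's bound \cite{Wal} for the Leopoldt defect.

\begin{lemma}
\label{lem:logs}
Let $L$ be a number field of degree $d$ containing an $N$-th root of $p$. Let $\Sigma$ be a set of embeddings $L\to\mathbb C_p$ with $2160/N\le|\Sigma|/d\le1/600$. Then the vectors $(\log_p\sigma(u))_{\sigma\in\Sigma}$, for $u\in\mathcal O_L^*$, span a $\mathbb C_p$-space of dimension at least $\frac35|\Sigma|$.
\end{lemma}

\begin{proof}
Let $\tilde L\subset\mathbb C_p$ be the Galois closure of $L$ over $\QQ$, with group $\Delta$. Let $E$ be the permutation representation $\QQ[\Hom(L,\tilde L)]$, with its standard inner product. Pair $E$ with $\mathcal O_L^*\otimes\QQ$ by $(\sigma,u)\mapsto\log_p\sigma(u)$. For a subspace $Z\subseteq E$, let $Z^\perp$ be its annihilator. We first construct $Z_0\subseteq\QQ[\Sigma]$ such that
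\begin{equation}
\label{eq:slope}
\dim Z_0\ge\tfrac9{10}|\Sigma|,\qquad\mathrm{codim}\,Z^\perp\ge2\dim Z\quad\text{for all }Z\subseteq Z_0 .
\end{equation}

Fix an embedding $\tilde L\subset\mathbb C$, with complex conjugation $c\in\Delta$. Let $\bar c\in\QQ[\Delta]$ be the average of the conjugates of $c$. It is central, and it acts on $E$ as a self-adjoint operator with rational eigenvalues. Let $\alpha$ be the positive real $N$-th root of $p$. Then $gcg^{-1}$ sends each $N$-th root $\alpha'$ of $p$ to $g(\alpha)^2/\alpha'$. So $gcg^{-1}$ and $g'cg'^{-1}$ can agree on an embedding of $L$ only if $g(\alpha)=\pm g'(\alpha)$. It follows that $\bar c^{\,2}$ has trace at most $2d/N$ on $E$.

Let $E'$ be the sum of the eigenspaces of $\bar c$ with eigenvalue in $[-\frac13,\frac13]$, and let $\pi:E\to E'$ be the projection. Then $\mathrm{codim}\,E'\le18d/N$. In any subrepresentation of $E'$, the vectors fixed by $c$ account for at least a third of the dimension.

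Choose $g_1,\dots,g_6\in\Delta$ at random. For fixed $\sigma$ and $i\ne j$, the probability that $g_i\sigma\in g_j\Sigma$ is at most $1/600$. So for some choice there is a subset $\Sigma'\subseteq\Sigma$ with $|\Sigma'|\ge\frac{19}{20}|\Sigma|$ whose six translates $g_i\Sigma'$ are disjoint. The kernel of
$$\QQ[\Sigma']^6\to E',\qquad(z_i)\mapsto\pi\Big(\sum g_iz_i\Big)$$
has dimension at most $18d/N$. The components of its elements span a space of dimension at most $108d/N\le|\Sigma|/20$. Let $Z_0$ be a complement to that space in $\QQ[\Sigma']$.

Let $Z\subseteq Z_0$, and let $\tilde Z$ be the subrepresentation it generates. Then $\pi\tilde Z\subseteq\tilde Z$ has dimension at least $6\dim Z$, so $\dim(\pi\tilde Z)^c\ge2\dim Z$. An algebraic unit whose $p$-adic logarithm vanishes is a root of unity. Hence for $u\in Z^\perp$ the vector $(\log|\sigma(u)|)_\sigma$ is orthogonal to $\tilde Z$. By Dirichlet's theorem, these vectors identify $\mathcal O_L^*\otimes\mathbb R$ with the $c$-fixed vectors of sum zero in $E\otimes\mathbb R$. That space contains $(\pi\tilde Z)^c$. This proves (\ref{eq:slope}).

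It remains to show that a pairing with values in $\mathcal L$ which satisfies the second condition in (\ref{eq:slope}) has rank at least $\frac23\dim Z_0$. Choose $Z\ne0$ for which $\theta=\mathrm{codim}\,Z^\perp/\dim Z$ is minimal. By minimality, the pairing of $Z$ with the quotient by $Z^\perp$ has no zero block as in Theorem \ref{thm:WM}. Its rank is therefore at least $\frac{\theta}{1+\theta}\dim Z\ge\frac23\dim Z$. Also by minimality, the pairing of $Z_0/Z$ with $Z^\perp$ satisfies the same condition as the original one. The matrix of the original pairing is block triangular with these two diagonal blocks, so we conclude by induction on $\dim Z_0$.
\end{proof}

We now define a countable set $\mathcal P$ of pointed lattices for $\Pi$. It consists of all finite tensor products of the following lattices.
\begin{enumerate}
\item[(a)] The lattices $J_n=\Zp[[T]]/(T^n)$, pointed by $T^{n-1}$. Here $\Zp[[T]]$ is the Iwasawa algebra of the cyclotomic $\Zp$-extension of $F$.
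\item[(b)] Let $L$ be the fixed field of an open subgroup of $\Pi$, and let $u\in\mathcal O_{L,S}^*$. By Shapiro's lemma, the Kummer class of $u$ defines an extension
$$0\to\Zp\to P_u\to\mathrm{Ind}_L^F\,\Zp(-1)\to0 .$$
\end{enumerate}

\begin{lemma}
\label{lem:padic}
Let $V$ be a finite dimensional continuous $\Qp$-representation of $\Pi$. Then $\HH^2(G,V)\to\HH^2(G,V\otimes P)$ is zero for some $P\in\mathcal P$.
\end{lemma}

\begin{proof}
Call a class \emph{negligible} if it is killed by some $P\in\mathcal P$. The negligible classes form a subspace which is functorial in $V$. The connecting map for $P_u$ shows that $\mathrm{cor}_{L/F}(u\cup b)$ is negligible for all $b\in\HH^1(G_{L,S},V(-1))$. Suppose that some $z\in\HH^2(G,V)$ is not negligible. We derive a contradiction in three claims.

\medbreak
\noindent\textit{Claim $1$}: There are a representation $Y$ of $\Pi$ and vectors $y_v\in Y^{G_v}$, for $v\in S$, with the following properties. Each $y_v$ has an infinite $G$-orbit, and the functional
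\begin{equation}
\label{eq:lambda}
\lambda_Y(z')=\sum_{v\in S}\mathrm{inv}_v(z'_v\cup y_v)
\end{equation}
on $\HH^2(G,Y^*(1))$ kills all negligible classes. Here $G_v$ is the local Galois group at $v$.

\medbreak
\noindent\textit{Proof of Claim $1$.}
Write $\Sha^i$ for the classes that are locally trivial at $S$. By local duality, $\HH^2(G_v,V\otimes J_n)=Z_v/T^nZ_v$, where $Z_v=(V(-1)\otimes\Qp[[T]])_{G_v}$. No finite place splits completely in the cyclotomic tower, so $Z_v$ has finite length over $\Qp[[T]]$. Thus $T^{n-1}$ kills every $Z_v$ for large $n$. Replacing $V$ by $V\otimes J_n$, we may assume that $z\in\Sha^2(V)$.

Choose a functional $\lambda$ on $\HH^2(G,V)$ that kills the negligible classes but not $z$. By Poitou--Tate duality \cite[\S8.6]{NSW}, its restriction to $\Sha^2(V)$ is given by a non-zero $x\in\Sha^1(V^*(1))$. Let
$$0\to V^*(1)\to Y\xrightarrow{\ \varepsilon\ }\Qp\to0$$
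be the corresponding non-split extension. Let $\lambda_Y$ be the pullback of $\lambda$ along the surjection $\HH^2(G,Y^*(1))\to\HH^2(G,V)$. Since $x$ dies in $\Sha^1(Y)$, the functional $\lambda_Y$ kills $\Sha^2(Y^*(1))$. By local duality it has the form (\ref{eq:lambda}).

The functional $\lambda_Y$ also kills the image of $\HH^2(G,\Qp(1))$. The local invariants of classes in that group fill out the hyperplane of sum zero. So $\varepsilon(y_v)$ is independent of $v$. If it were zero, then $\lambda$ itself would be a sum of local terms, contrary to $\lambda(z)\ne0$. So $\varepsilon(y_v)\neq0$. If some $y_v$ had a finite orbit, then averaging over the orbit would split $Y$. This proves Claim 1.

\medbreak
Fix a $G$-stable lattice $Y_0\subset Y$ containing the $y_v$. Let $\Gamma=\Gal(L_\infty/F)$ be the image of $G$ on the sum of $Y_0$ and the rank two Kummer representation attached to $p$. Use the notation of Theorem \ref{thm:harris}. Choose $n_0\ge2$ so large that each $y_v$ has at least $600$ conjugates modulo $p^{n_0}Y_0$.

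For $n\ge n_0$, let $L_n$ be the fixed field of $\Gamma_n$, and put $d_n=[L_n:\QQ]$. Then $L_n$ contains a $p^n$-th root of $p$. We have $|S(L_n)|=o(d_n)$, because all decomposition groups in $\Gamma$ are infinite. The groups $\HH^i(\Gamma_n,Y^*)$ and $\HH^i(\Gamma_n,\Qp)$ embed in Lie algebra cohomology \cite{Laz}, so their dimensions are bounded. For a finitely generated $\Omega$-module $Z$, put
$$\varrho(Z)=\mathrm{rank}_\Omega(Z)/d_{n_0}=\lim_n\ \mathrm{rank}_{\Zp}(Z_{\Gamma_n})/d_n .$$

Let $X_n$ be the maximal abelian pro-$p$ quotient of $G_{L_n,S}$. Let $\UU_n$ be the product of the $p$-completions of $L_{n,w}^*$ over $w\in S(L_n)$. Class field theory gives an exact sequence
\begin{equation}
\label{eq:cft}
\mathcal O_{L_n,S}^*\otimes\Zp\to\UU_n\xrightarrow{\ r_n\ }X_n\to\Cl_S(L_n)\otimes\Zp\to0 .
\end{equation}
Let $r:\UU\to X$ be the inverse limit of the $r_n$ under norms. The five term homology sequence shows that $X$ is finitely generated over $\Omega$, and that $X_{\Gamma_n}\to X_n$ has kernel and cokernel of bounded rank. Since $L_n$ is totally imaginary, (\ref{eq:cft}) gives
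\begin{equation}
\label{eq:half}
\varrho(X)\ge1/2 .
\end{equation}

Let $\mathcal S=\varprojlim S(L_n)$ be the profinite set of places of $L_\infty$ above $S$. Locally constant functions $\mathcal S\to\Zp$ act on $\UU$ place by place. By continuity, so do all continuous functions. The vectors $y_v$ extend to a continuous equivariant map $\phi:\mathcal S\to Y_0$. Let $e_1,\dots,e_t$ be the characteristic functions of the fibers of $\phi$ modulo $p^{n_0}$. They are fixed by $\Gamma_{n_0}$. Let $\bar X$ be the quotient of $X$ by its $\Omega$-torsion, and let $\bar r:\UU\to\bar X$ be induced by $r$.

\medbreak
\noindent\textit{Claim $2$}: Each $e_i$ preserves $\mathrm{Ker}\,\bar r$.

\medbreak
\noindent\textit{Proof of Claim $2$.}
Write $\phi=\sum_j\phi_j\omega_j$ in terms of a basis $\{\omega_j\}$ of $Y_0$, and define
$$\Phi:\UU\to X\otimes Y_0,\qquad\Phi(u)=\sum_jr(\phi_ju)\otimes\omega_j .$$
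This map is $\Omega$-linear for the diagonal action. Let $b\in\HH^1(G_{L_n,S},Y^*)$. It restricts to an element of $\Hom_{\Gamma_n}(X,Y^*)$, that is, to a functional $b_\infty$ on $(X\otimes Y_0)_{\Gamma_n}$. For $w\in S(L_n)$, choose $\tilde w\in\mathcal S$ above $w$. Pairing the localization of $b$ at $\tilde w$ with the fixed vector $\phi(\tilde w)$ gives a character $\chi_w:L_{n,w}^*\to\Qp$, which does not depend on $\tilde w$. For $u=(u_n)\in\UU$ we have
\begin{equation}
\label{eq:recip}
b_\infty(\Phi(u))=\sum_{w\in S(L_n)}\chi_w(u_{n,w}).
\end{equation}
Indeed, if $u$ is supported at one place $\tilde w$, then $\Phi(u)=r(u)\otimes\phi(\tilde w)$, and the formula is the definition of $\chi_w$. Such $u$ generate a dense subgroup of $\UU$.

If $u_n$ is replaced by the image of an $S$-unit $u'$, the right side of (\ref{eq:recip}) becomes $\pm\lambda_Y(\mathrm{cor}(u'\cup b))$, by local class field theory. This is zero by Claim 1. By (\ref{eq:cft}), every $b_\infty$ therefore kills $Z=\Phi(\mathrm{Ker}\,r)$. The $b_\infty$ form a subspace of codimension at most $\dim\HH^2(\Gamma_n,Y^*)$ in the space of all functionals on $(X\otimes Y_0)_{\Gamma_n}$. Hence $\varrho((X\otimes Y_0)/Z)=\varrho(X\otimes Y_0)$, and $Z$ is an $\Omega$-torsion module.

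The module $\bar X$ embeds in a free $\Omega$-module, and $\Omega\otimes Y_0$ is free. So $\bar X\otimes Y_0$ is torsion-free. If $\bar r(u)=0$, then some non-zero element of $\Omega$ sends $u$ into $\mathrm{Ker}\,r$. Thus $\Phi(u)$ is torsion, and $\bar r(\phi_ju)=0$ for all $j$. So polynomials in the $\phi_j$ preserve $\mathrm{Ker}\,\bar r$. Since $\bar X$ has no $p$-torsion, so do products of the binomial coefficients $\binom{\phi_j}{m}$. By Mahler's theorem, each $e_i$ is a uniform limit of $\Zp$-linear combinations of these products. As $\mathrm{Ker}\,\bar r$ is closed, Claim 2 follows.

\medbreak
\noindent\textit{Claim $3$}: The modules $X^{(i)}=X/r((1-e_i)\UU)$ satisfy $\sum_i\varrho(X^{(i)})\le2/5$.

\medbreak
\noindent\textit{Proof of Claim $3$.}
The cokernel of $\UU\to\UU_n$ is the product over $S(L_n)$ of the abelianized decomposition groups in $\Gamma_n$. Its rank is $o(d_n)$. So up to $o(d_n)$, the rank of $(X^{(i)})_{\Gamma_n}$ equals that of $X_n/r_n((1-e_i)\UU_n)$. By (\ref{eq:cft}), this is the rank of $e_i\UU_n$ modulo the image of $\mathcal O_{L_n,S}^*\otimes\Zp$.

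Let $\Sigma_{i,n}$ be the set of embeddings $L_n\to\mathbb C_p$ inducing a place in the support of $e_i$. Then $e_i\UU_n$ has rank $|\Sigma_{i,n}|+o(d_n)$. The proportion $\beta_i=|\Sigma_{i,n}|/d_n$ does not depend on $n$. It is at most $1/600$ by the choice of $n_0$. If $\beta_i>0$, then Lemma \ref{lem:logs} applies for large $n$, so the image of the units has rank at least $\frac35|\Sigma_{i,n}|$. In all cases $\varrho(X^{(i)})\le\frac25\beta_i$. Since $\sum\beta_i=1$, Claim 3 follows.

\medbreak
By Claim 2, $\bar r(\UU)$ is the direct sum of the $\bar r(e_i\UU)$. Therefore
$$\sum_i\varrho(X^{(i)})=t\,\varrho(X)-(t-1)\,\varrho(\bar r(\UU))\ge\varrho(X).$$
This contradicts (\ref{eq:half}) and Claim 3. So every class is negligible. Since $\HH^2(G,V)$ is finite dimensional, one $P\in\mathcal P$ kills all of them.
\end{proof}

Now let $A$ be a domain of characteristic $0$. By (\ref{eq:coker}), whether a $\Pi$-lattice $P$ has the property in Proposition \ref{prop:efface} depends only on the representation $M\otimes_A\mathrm{Frac}(A)$. It can also be tested after extending the field.

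Choose a complete discrete valuation ring $A'$ dominating $A$, and replace $M$ by $M\otimes_AA'$ modulo torsion. Pass to an open subgroup that acts trivially on the reduction of this free module. The entries of the matrices $g-1$, for $g$ in a finite generating set of $\Pi$, topologically generate a compact subring of $A'$. The representation is defined over that subring. So we may assume that $M$ is $A$-free and that $A$ has residue field $\Fp$. Then $A$ is finite over a subring $\Zp[[x_1,\dots,x_e]]$.

For each $P\in\mathcal P$, choose a non-zero $f_P$ in this subring such that the target and the cokernel of $\HH^2(G,M)\to\HH^2(G,M\otimes P)$ become free over $A[1/f_P]$. By Baire's theorem, there is a point of $(p\Zp)^e$ at which no $f_P$ vanishes. It extends to a homomorphism from $A$ to a finite extension $E$ of $\Qp$. Apply Lemma \ref{lem:padic} to $V=M\otimes_AE$. For the resulting $P$, the above map has rank zero at this point. By the choice of $f_P$, it has rank zero at the generic point. \qed

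\subsection{Proof of Proposition \ref{prop:faithful}}
\label{ss:faithful}

Let $I$ be an indecomposable injective ind-finite module. We will show that
\begin{equation}
\label{eq:acyclic}
\Ext^a_{A[[G]]}(N,I)=0\qquad\text{for all $A$-finite $N$ and all }a\ge1 .
\end{equation}
By Remark \ref{rem:finite}(i), it follows that for $A$-finite $M$, each class in $\Ext^a_{A[[G]]}(N,M)$ is killed by an injection $M\to M'$ in $\md(A,G)$. These groups then agree with the Yoneda groups of $\md(A,G)$, which gives the proposition (cf. \cite[Prop. 3.1.16]{BBD}).

For $a=1$, (\ref{eq:acyclic}) holds because an extension of $A$-finite modules is $A$-finite.

Let $x\in A$. If $x$ is injective on $I$, then $xI$ is an injective subobject, so $x$ is bijective. Suppose $x$ is not injective, and let $M\subset I$ be $A$-finite. For large $n$, the module $x^nM$ meets the kernel of $x$ trivially. Any two non-zero subobjects of $I$ meet, so $x^nM=0$. Hence the elements acting locally nilpotently on $I$ form a prime ideal $\pp$, and $I$ is an $A_\pp$-module. Let $\kappa$ be the residue field of $A_\pp$.

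Suppose first that $\pp N=0$. For each pointed lattice $P$, the injection $I\to I\otimes P$ splits. So does $\Hom_A(N,I)\to\Hom_A(N,I)\otimes P$. The module $\Hom_A(N,I)$ is a $\kappa$-vector space and a union of $(A/\pp)$-finite modules. Proposition \ref{prop:efface} therefore gives
\begin{equation}
\label{eq:row}
\HH^a(G,\Hom_A(N,I))=0\qquad\text{for }a\ge2 .
\end{equation}
By (\ref{eq:ss}) and the case $a=1$ of (\ref{eq:acyclic}), we get $\HH^0(G,\Ext^1_A(N,I))=0$.

Put $Z=\Ext^1_A(A/\pp,I)$, which is ind-finite. We have $\Ext^1_A(N,I)=\Hom_\kappa(N_\pp,Z)$, compatibly with $G$. If $Z\ne0$, take for $N$ a non-zero $A$-finite submodule of $Z$. The inclusion is then a non-zero $G$-invariant element, which is a contradiction. So $\Ext^1_{A_\pp}(\kappa,I)=0$. Since every element of $I$ is killed by a power of $\pp$, this means that $I$ is an injective $A$-module.

For arbitrary $N$, (\ref{eq:ss}) now gives $\Ext^a_{A[[G]]}(N,I)=\HH^a(G,\Hom_A(N,I))$. The module $\Hom_A(N,I)$ has an exhaustive filtration with quotients $\Hom_A(\pp^nN/\pp^{n+1}N,I)$. So (\ref{eq:acyclic}) follows from (\ref{eq:row}). \qed

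\subsection{Proof of Proposition \ref{prop:cover}}
\label{ss:cover}

The argument is an equivariant form of the approximation procedure of Auslander and Buchweitz \cite{AB}. It uses no property of the group.

By base change we may assume that $A=A_e$. We use induction on $e$. Call a module \emph{small} if it is killed by an element outside the prime ideal $pA$. This ideal is zero when $O=k$.

Let $M\in\mathcal M(A)$. We may assume that the localization of $M$ at $pA$ is free. This is automatic if $O=k$. Otherwise choose $n$ such that $p^nM$ has no $p$-torsion. By $(*)$, there is a surjection $M'\to M/p^nM$ where $M'$ has no $p$-torsion. We replace $M$ by $M\times_{M/p^nM}M'$, which is an extension of $M'$ by $p^nM$. This settles the case $e=0$, so let $e\ge1$.

\medbreak
\noindent\textit{Claim}: Let $D\in D^b(\mathcal M(A))$ have small cohomology. There are a bounded complex $Q$ of $A$-free objects in degrees $\ge1$ and a morphism $Q\to D$ which is surjective on $\HH^1$ and bijective on $\HH^i$ for $i\ge2$.

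\medbreak
\noindent\textit{Proof of the Claim.}
We first make the terms of $D$ small, working from left to right as in \cite[\S3.1]{BC2}. If the terms of degree less than $i$ are small, so are the cocycles in $D^i$. Suppose $f\notin pA$ kills these cocycles. By the Artin--Rees lemma, $f^nD^i$ contains no non-zero cocycle for large $n$. Dividing by the acyclic subcomplex $f^nD^i\to d(f^nD^i)$ makes $D^i$ small.

So we may assume that some $f\notin pA$ kills all terms of $D$. After a change of variables and Weierstrass preparation, $f$ is a distinguished polynomial in $x_e$. Then $B=A/fA$ is finite and free over $A_{e-1}$. By induction, each object of $\mathcal M(B)$ is a quotient of $B\otimes_{A_{e-1}}N$ for some $A_{e-1}$-free $N$. So $D$ has a bounded above resolution $Z$ by objects of $\mathcal M(B)$ that are free over $A_{e-1}$. The exact sequence
$$0\to A\otimes_{A_{e-1}}Z\xrightarrow{\ x_e\otimes1-1\otimes x_e\ }A\otimes_{A_{e-1}}Z\to Z\to0$$
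gives a resolution of $D$ by $A$-free objects. Its terms of degree $\ge1$ form the required complex $Q$.

\medbreak
Let $I^\bullet$ be a finite injective resolution of the regular ring $A$, and put $\mathbb D=\Hom_A(-,I^\bullet)$. The complex $\mathbb DM$ has ind-finite terms and $A$-finite cohomology. So it has a quasi-isomorphic subcomplex $C$ with $A$-finite terms. The evaluation map $M\to\mathbb DC$ is an equivariant quasi-isomorphism. The module $\HH^0(C)=M^*=\Hom_A(M,A)$ is torsion-free, and $\HH^i(C)$ is small for $i\ge1$.

Hence the connecting morphism $\tau_{\ge1}C\to M^*[1]$ is killed by some $f\notin pA$. It therefore factors through a morphism $\tau_{\ge1}C\to M^*/fM^*$. Let $D$ be the fiber of this morphism. It has small cohomology, and $D\to\tau_{\ge1}C$ lifts to $D\to C$. This lift is surjective on $\HH^1$ and bijective on $\HH^i$ for $i\ge2$. Composing with the morphism in the Claim gives $Q\to C$ with the same two properties.

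Let $N$ be the cone of $Q\to C$. Its cohomology lies in degree $0$. Over $A$, both $C$ and $Q[1]$ are represented by bounded complexes of finite free modules in degrees $\ge0$, and hence so is $N$. Thus $N$ is an $A$-free module. Applying $\mathbb D$ gives a triangle $N^*\to M\to Q^*$, where $Q^*$ lies in degrees $\le-1$. So $N^*\to M$ is surjective. \qed

\subsection{Proof of Proposition \ref{prop:lift}}
\label{ss:lift}

We will pass to a number field whose Galois group has many independent commutators in its relations. The lifting problem then becomes a complete intersection. This is in the spirit of the principle that forms of large strength form a regular sequence \cite{AH}. The field is constructed by genus theory. Towers with constant $p$-class group were constructed by Ozaki \cite{Oz} and by Hajir, Maire and Ramakrishna \cite{HMR}, and we need a version of their idea.

Let $L$ be a number field containing $\mu_{2p}$. Let $S_p$ be its set of places above $p$. Put
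$$C(L)=\Cl_{S_p}(L)/p,\qquad h(L)=\dim C(L)+|S_p|-1 .$$

\begin{lemma}
\label{lem:genus}
Let $N\ge1$ satisfy $(N-1)(h(L)+1)\le[L:\QQ]/2$, and $2N\le[L_v:\Qp]+2$ for all $v\in S_p$. Then there is an extension $L'=L(\alpha_1^{1/p},\dots,\alpha_N^{1/p})$ with the following properties.
\begin{enumerate}
\item[(i)] The local degree at each $v\in S_p$ is $p^N$.
\item[(ii)] Each prime outside $S_p$ ramifies in at most one of the fields $L(\alpha_i^{1/p})$.
\item[(iii)] We have $h(L')=h(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=C(L)$ and $c=\dim C$. Let $X$ be the maximal elementary abelian $p$-quotient of $G_{L,S_p}$. By Kummer theory, $\dim X=[L:\QQ]/2+h(L)+1\ge N(|S_p|+c)$. The reciprocity map $r:\prod_{v\in S_p}L_v^*/p\to X$ has cokernel $C$. Its kernel is isotropic for the Hilbert pairing, by the product formula. So the image of the product over any $m$ of the places has at least half the dimension of that product, hence dimension at least $Nm$. By Rado's theorem on independent transversals, there are $a_{i,v}\in L_v^*/p$, for $1\le i\le N$ and $v\in S_p$, whose images in $X$ are linearly independent.

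By the bound on $\dim X$, we can extend this independent family by elements $\xi_{i,1},\dots,\xi_{i,c}$ which, for each $i$, map to a basis of $C$. Define $\xi_{i,0}$ by
\begin{equation}
\label{eq:relations}
\sum_vr(a_{i,v})+\sum_{j=0}^c\xi_{i,j}=0 .
\end{equation}
These $N$ relations span all linear relations among the $r(a_{i,v})$ and the $\xi_{i,j}$. Choose distinct primes $\mathfrak q_{i,j}\notin S_p$ with Frobenius elements $\xi_{i,j}$. By (\ref{eq:relations}) and class field theory, there is an $\alpha_i\in L^*$ with local classes $a_{i,v}$ whose divisor outside $S_p$ is congruent to $\sum_j\mathfrak q_{i,j}$ modulo $p$. This gives (i) and (ii).

Let $L''/L'$ be the class field with group $C'=C(L')$. Put $\Delta=\Gal(L'/L)$, and let $I$ be the augmentation ideal of $\Fp[\Delta]$. A decomposition group above $p$ gives a splitting $\Gal(L''/L)=C'\rtimes\Delta$. The natural surjection from this group to $C$ kills $\Delta$, so $C'/IC'\to C$ is onto.

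We show that this map is injective. A character of $C'/IC'$ extends to a character of $\Gal(L''/L)$ killed by $p$. Let $\beta\in L^*$ represent it. At $v\in S_p$, the class of $\beta$ lies in the span of the $a_{i,v}$. Outside $S_p$, its divisor modulo $p$ is supported on the $\mathfrak q_{i,j}$. The reciprocity law for $\beta$ is a combination of the relations (\ref{eq:relations}). So after dividing $\beta$ by a product of the $\alpha_i$, we get a character that is unramified and split at $S_p$. This is a character of $C$ with the same restriction to $C'$. Hence $C'/IC'=C$.

Let $\delta_1,\dots,\delta_N$ be the basis of $\Delta$ dual to the $\alpha_i$. An inertia group at $\mathfrak q_{i,j}$ in $C'\rtimes\Delta$ has order $p$, with a generator $(\gamma',\delta_i)$. It dies in $C$, so $\gamma'\in IC'$. Since $\mu_p\subset L$, this generator commutes with a Frobenius element $(\gamma,\delta')$. Hence
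$$(\delta_i-1)\gamma=(\delta'-1)\gamma'\in I^2C' .$$
The image of $\gamma$ in $C$ is that of $\xi_{i,j}$. For fixed $i$, these images span $C'/IC'$. Thus $IC'=I^2C'$, so $IC'=0$ and $C'=C$. With (i), this proves (iii).
\end{proof}

\begin{cor}
\label{cor:cups}
Let $m\ge1$. There is a finite extension $L_1/L$ with $h(L_1)=h(L)$ such that the maximal pro-$p$ quotient $\Pi$ of $G_{L_1,S_p}$ has the following property. There are $\psi_1,\dots,\psi_m\in\HH^1(\Pi,\Fp)$ with $\psi_i\cup\psi_j=0$ for all $i,j$, for which the map
$$\HH^1(\Pi,\Fp)\to\HH^2(\Pi,\Fp)^m,\qquad\psi\mapsto(\psi_i\cup\psi)_i$$
is surjective.
\end{cor}

\begin{proof}
Put $h=h(L)$, and let $N$ be large in terms of $h$ and $m$. Lemma \ref{lem:genus} always applies with $1$ in place of $N$. By using it repeatedly, we can make all local degrees above $p$ large without changing $h$. So we may assume that it applies with $N$.

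Put $L_1=L((\alpha_1\cdots\alpha_N)^{1/p})$. By (ii), $L'/L_1$ is unramified outside $p$. By (i), the norm maps $C(L')\to C(L_1)\to C(L)$ are onto, so $h(L_1)=h$. Let $I$ be the augmentation ideal of $B=\Fp[\Gal(L'/L_1)]$. The maps
$$\HH^2(\Pi,B)\to\HH^2(\Pi,B/I^2)\to\HH^2(\Pi,\Fp)$$
are onto, and both ends have dimension $h$. So the connecting map $\HH^1(\Pi,\Fp)\to\HH^2(\Pi,I/I^2)$ is onto. Up to sign, it is the cup product map $\HH^1(\Pi,\Fp)\to\Hom(\Psi,\HH^2(\Pi,\Fp))$, where $\Psi$ is the character group of $\Gal(L'/L_1)$.

It remains to choose independent $\psi_i\in\Psi$ whose cup products vanish. The map $\psi\mapsto\psi\cup\psi$ is linear. So choosing the $\psi_i$ one at a time imposes at most $hm$ linear conditions on each. This is possible, since $\dim\Psi=N-1$ is large.
\end{proof}

Now let $M$ be as in Proposition \ref{prop:lift}, and let $\rho$ denote the action of $G$. Choose a presentation $A^a\xrightarrow{\delta}A^b\to M\to0$ in which $\delta$ is the direct sum of the $3\times3$ identity matrix and a matrix with entries in $\mm$. Give $J=\Hom_A(A^b,A^a)$ the associative product $u*v=u\delta v$. The law $u\circ v=u+v+u*v$ defines a formal group over $A$, and $\theta(u)=1+\delta u$ is a homomorphism from it to $\mathrm{GL}_b$. Each $\theta(u)$ induces the identity on $M$.

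Let $\KK$ be the subgroup defined by $\det\theta(u)=1$. It is formally smooth over $A$ of relative dimension $n=ab-1$. The Lie algebra of its special fiber is
$$\mathfrak k=\{u\in J/\mm J\mid u_{11}+u_{22}+u_{33}=0\}.$$
This Lie algebra is spanned by brackets. Indeed, given indices $x$ and $w$, choose $y\le3$ different from both. The bracket of matrix units $[E_{xy},E_{yw}]$ equals $E_{xx}-E_{yy}$ if $x=w\le3$, and equals $E_{xw}$ otherwise.

Let $B$ be the ring of pairs $(\alpha,\beta)\in\End(A^a)\times\End(A^b)$ with $\delta\alpha=\beta\delta$. It surjects onto $\End_A(M)$. Its units act on $\KK$ by $u\mapsto\alpha u\beta^{-1}$, and $\theta$ turns this action into conjugation by $\beta$. By the Artin--Rees lemma, there is a $\nu\ge1$ with
\begin{equation}
\label{eq:nu}
\mm^\nu\End(A^b)\cap\delta J\subseteq\delta(\mm J).
\end{equation}

Choose a finite extension $L$ of $F(\mu_{2p})$ over which $\rho$ takes values in $1+\mm^\nu\End_A(M)$. The image of $\rho$ is then a pro-$p$ group. At a place not above $p$, the image of inertia is topologically generated by an element $\tau$ that is conjugate to $\tau^q$ for some $q>1$. Filter $M$ by $G$-submodules whose quotients are torsion-free over domains $A/\pp$. The eigenvalues of $\tau$ on these quotients are roots of unity, so a power of $\tau$ is unipotent on $M$. As a power of $p$ kills $M$, the element $\tau$ has finite order. After enlarging $L$, we may therefore assume that $\rho$ is unramified outside $p$.

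Apply Corollary \ref{cor:cups} with $m=hn$, where $h=h(L)$. Then $M$ is a module for the resulting group $\Pi$. Take a minimal presentation of $\Pi$, with generators $g_1,\dots,g_d$ and relators $r_1,\dots,r_h$. Lift $\rho(g_l)$ to $\tilde g_l=(\alpha_l,\beta_l)\in1+\mm^\nu B$. Multiplying by a pair that rescales the first basis vectors of $A^a$ and $A^b$, we arrange that $\det\beta_l=1$.

Each $r_j(\beta_1,\dots,\beta_d)$ induces the identity on $M$. By (\ref{eq:nu}), it equals $\theta(c_j)$ for some $c_j\in\mm J$, and $c_j$ lies in $\KK(A)$. For a point $z=(z_l)$ of $\KK^d$, evaluate $r_j$ on the elements $(z_l,\tilde g_l)$ of the semidirect product $\KK\rtimes(1+\mm^\nu B)$. Let $f_j^0(z)$ be the first component of the result, and put $f_j(z)=f_j^0(z)\circ c_j$. This defines a morphism $f:\KK^d\to\KK^h$ over $A$ such that
\begin{equation}
\label{eq:words}
r_j\big(\theta(z_1)\beta_1,\dots,\theta(z_d)\beta_d\big)=\theta(f_j(z)).
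\end{equation}
Modulo $\mm$, it is the word map $\bar f(z)=(r_j(z))_j$.

\medbreak
\noindent\textit{Claim}: The fiber $\bar f^{-1}(0)$ has codimension $hn$.

\medbreak
\noindent\textit{Proof of the Claim.}
Identify the tangent space $\mathfrak k^d$ with $\HH^1(\Pi,\Fp)\otimes\mathfrak k$. Modulo $p$, the Magnus expansions of the $r_j$ have no linear terms. Their quadratic terms give the cup product, up to sign \cite[Prop. 3.9.13]{NSW}. So the tangent cone of the fiber lies in the cone $\mathcal Z$ defined by $z\cup z=0$. Here the product is taken in $\HH^2(\Pi,\Fp)\otimes J/\mm J$, using $*$ on the second factor.

Choose a basis of $\HH^2(\Pi,\Fp)\otimes\mathfrak k$ of the form $\eta_i\otimes[X_i,Y_i]$, for $1\le i\le hn$, with $X_i,Y_i\in\mathfrak k$. By Corollary \ref{cor:cups}, there are $\psi'_i$ with $\psi_i\cup\psi_i'=\eta_i$ and $\psi_j\cup\psi_i'=0$ for $j\neq i$. For
$$z=\sum_i\big(s_i\,\psi_i\otimes X_i+t_i\,\psi_i'\otimes Y_i\big)$$
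we find that $z\cup z$ is $\sum_is_it_i\,\eta_i\otimes[X_i,Y_i]$ plus terms quadratic in $t$. So the preimage of $\mathcal Z$ in the space of all $(s,t)$ satisfies $hn$ equations $s_it_i+q_i(t)=0$. For the lexicographic order with the $s_i$ first, their leading monomials $s_it_i$ are pairwise coprime. Hence the preimage has codimension at least $hn$. The codimension of a cone cannot increase under pullback by a linear map. So $\mathcal Z$ has codimension at least $hn$. The fiber is defined by $hn$ equations, and the Claim follows.

\medbreak
By the Claim, the $hn$ coordinates of $\bar f$ extend to a system of parameters of the regular local ring of $\KK^d$ modulo $\mm$. Let $A'$ be the quotient of the ring of $\KK^d$ by the coordinates of $f$ and by lifts of the other parameters. These elements form a regular sequence modulo $\mm$. By the local criterion for flatness, $A'$ is a non-zero finite free $A$-algebra.

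Let $z$ be the tautological point of $\KK^d$ over $A'$. By (\ref{eq:words}), the assignment $g_l\mapsto\theta(z_l)\beta_l$ defines a continuous action of $\Pi$ on $(A')^b$. The surjection $(A')^b\to A'\otimes_AM$ is equivariant, and its target is a sum of copies of $M$. So over $L_1$, the module $M$ is a quotient of an $A$-free module unramified outside $p$. Inducing to $F$ proves Proposition \ref{prop:lift}, with $S'$ the union of $S$ and the primes ramified in $L_1/F$. \qed

\medbreak
This completes the proofs of Theorems \ref{thm:main} and \ref{thm:intro}.

\section{Framed deformations and auxiliary primes}
\label{s:app}

Fix a bounded complex $V_0^\bullet$ of finite dimensional representations over $k$, with a basis for each term. A \emph{framed deformation} of $V_0^\bullet$ over $A$ is a lift of the matrices that describe the group action and the differentials (see \cite[\S1]{BC2}).

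\begin{cor}
\label{cor:framed}
Let $G=G_{F,S}$, and let $V^\bullet$ be arbitrary. There are a finite set $S'\supseteq S$ and a representative $V_0^\bullet$ of $V^\bullet$ over $G_{F,S'}$ with the following property. The inflation of every quasi-lift of $V^\bullet$, over every $A$, comes from a framed deformation of $V_0^\bullet$. If $pW=0$, one can take $S'=S$.
\end{cor}

\begin{proof}
Choose bases for the terms of the strictly perfect complex in Theorem \ref{thm:intro}, and let $V_0^\bullet$ be its reduction. Every quasi-lift is a base change of $U(G,V^\bullet)$.
\end{proof}

The auxiliary primes entered only through Proposition \ref{prop:lift}. Our last result shows that a statement of that kind is exactly what is needed to remove them.

\begin{cor}
\label{cor:equiv}
Let $G=G_{F,S}$, and let $W$ be a Cohen ring of $k$. The following are equivalent.
\begin{enumerate}
\item[(i)] Question $\ref{q:main}$ has a positive answer for every $V^\bullet$.
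\item[(ii)] For all $e$, every object of $\md(W[[x_1,\dots,x_e]],G)$ killed by a power of $p$ is a quotient of an object without $p$-torsion.
\end{enumerate}
\end{cor}

\begin{proof}
If (ii) holds, then Step 2 of \S\ref{ss:outline} can be carried out in $\md(A,G)$, which gives (i). Conversely, assume (i). Let $M$ be $A$-finite, where $A=W[[x_1,\dots,x_e]]$. Since $A$ is regular, $M$ is a quasi-lift of $k\hat\otimes^{\mathbf L}_AM$. By (i) and versality, $M$ is represented by a bounded complex $Q^\bullet$ of $A$-free modules. This complex is exact in positive degrees. So its cocycles in degree $0$ form an $A$-free module, and this module surjects onto $M$.
\end{proof}

\end{document}
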